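# Stability of the Gaussian Density Theorem for Gabor Frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian generates a Gabor frame on every lattice of density greater than one. This paper determines when that property survives the addition of a small superposition of time-frequency shifts of the Gaussian, taken from a given set $S$. It survives all sufficiently small such perturbations if and only if $S$ lies in a segment with one endpoint at the origin. For rectangular lattices the corresponding condition is that $S$ be a bounded subset of a quadrant. When $S$ is a disc, we find, up to an additive constant, how elongated a lattice must be before the frame property can fail. We also obtain, in every degree, an open set of polynomial-Gaussian windows that generate frames on all lattices of density greater than one. The proofs rest on a frame criterion that involves only the modulus of the window and holds up to the critical density.

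## 1. Introduction

The *Gabor system* with window $g\in L^2(\mathbb R)$ over a lattice $\Lambda\subset\mathbb R^2$ is
$$\mathcal G(g,\Lambda)=\{U(\lambda)g:\lambda\in\Lambda\},\qquad U(x,\xi)g(t)=e^{2\pi i\xi t}g(t-x).$$
It is a *frame* if $\sum_\lambda|\langle f,U(\lambda)g\rangle|^2$ is bounded above and below by positive multiples of $\|f\|_2^2$. The *density* $D(\Lambda)$ is the reciprocal of the covolume. For the Gaussian
$$\varphi(t)=e^{-\pi t^2},$$
Lyubarskii [14], Seip [17], and Seip and Wallstén [18] proved in 1992 that $\mathcal G(\varphi,\Lambda)$ is a frame exactly when $D(\Lambda)>1$. By the density and Balian–Low theorems, no Schwartz window generates a frame on any other lattice; see [8].

### 1.1. The problem

Call a window *universal* if it generates a frame on every lattice of density greater than one. Is universality an isolated feature of Gaussians, or does it persist under perturbation?

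For a fixed lattice, the frame property is stable under small changes of the window in the Feichtinger algebra; see Feichtinger and Kaiblinger [6]. The size of the change allowed by such arguments depends on the lower frame bound. For the Gaussian this bound tends to zero as the density decreases to one [2], and also as the lattice degenerates at fixed density. These arguments therefore say nothing about universality.

For arbitrary separated sets in place of lattices there is no persistence. Belov and Mironov [1] recently proved that every non-Gaussian window with continuous Zak transform fails on some finite union of lattice cosets of density greater than one. We show that the answer for lattices is different, and we determine exactly which sets of shifts preserve universality.

### 1.2. Background

Gröchenig [8] surveys the problem of finding all frame lattices of a given window. Faulhuber, de Gosson and Rottensteiner [4] noted in 2017 that it had been solved only for Gaussians.

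There has been much recent progress. On rectangular lattices, continuous integrable totally positive windows were treated by de Dios Pont, Gröchenig, Liehr, Shafkulovska and Taylor [3], following earlier work including [9]. Faulhuber and Petersen [5] and Liehr, Shafkulovska and Taylor [13] treated the first Hermite function, which fails at the densities $(n+1)/n$ by a result of Lyubarskii and Nes [15]. The paper [13] also gives sufficient conditions at rational density for combinations of Hermite functions. Lemvig [12] proved that all polynomial-Gaussian windows generate frames on rectangular lattices of irrational density greater than one. Our results on universality include all rational densities and all lattice shapes, and they apply to infinite-dimensional families of windows.

Three ingredients of the proof come from earlier work. The reduction to an infinite linear system uses the fiberization of Ron and Shen [16], with a limiting argument of the kind used in [9]. Locating zeros by means of a largest term is the classical method of the central index; compare Hutchinson [10]. Our counterexamples use common zeros of periodizations, as do those in [11], [15] and [19]. The additional step is to follow the largest term along the whole sampling progression, and to show that its drift forces exponential growth.

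## 2. Main results

For a finite complex Borel measure $\mu$ on $\mathbb R^2$, with total variation $\|\mu\|$, put
$$g_\mu=\varphi+\int U(z)\varphi\,d\mu(z).\tag{2.1}$$
Call a Borel set $S\subset\mathbb R^2$ *stable* if there is an $\eta>0$ such that $g_\mu$ is universal whenever $\mu$ is concentrated on $S$ and $\|\mu\|\le\eta$. Define *rectangularly stable* in the same way, using only the lattices $p\mathbb Z\times q\mathbb Z$ with $0<pq<1$.

**Theorem 2.1 (Classification of Stable Sets).**

*(1) A Borel set $S$ is stable if and only if it is contained in a line segment having the origin as an endpoint.*

*(2) It is rectangularly stable if and only if it is a bounded subset of a closed coordinate quadrant.*

*In either case, if $S$ also lies in the disc $|z|\le L$, one may take*
$$\eta=\eta(L):=\tfrac12e^{-27L^2-4L}.\tag{2.2}$$
*When the condition on $S$ fails, there are counterexamples with arbitrarily small $\|\mu\|$ in which $\mu$ has at most two atoms and the lattice has density $2$.*

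For example, $\varphi+\nu*\varphi$ is universal for every complex measure $\nu$ on $[0,\frac14]$ with $\|\nu\|\le\frac1{30}$. These windows form an infinite-dimensional family, whereas the Gaussians $Ce^{-At^2+Bt}$ depend on three complex parameters.

For sets that are not stable, the extent of the failure is measured by the *width*
$$w(\Lambda)=\frac{\operatorname{covol}(\Lambda)}{\min\{|\lambda|:0\ne\lambda\in\Lambda\}}.$$
This is the width of the widest open strip containing no lattice point.

**Theorem 2.2 (Critical Width).** *Let $L>0$.*

*(1) Suppose that $\mu$ is supported in $|z|\le L$ and that $\|\mu\|\le\eta$, where $0<\eta\le\eta(L)$. Then $\mathcal G(g_\mu,\Lambda)$ is a frame whenever $D(\Lambda)>1$ and*
$$w(\Lambda)\le\frac1{\pi L}\log\frac1{2\eta}-2\pi L-1.$$

*(2) For every $0<\eta\le\frac14$ there are a measure $\mu$ supported in $|z|\le L$ with $\|\mu\|=\eta$, and a lattice $\Lambda$ of density $2$, such that $\mathcal G(g_\mu,\Lambda)$ is not a frame and*
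$$w(\Lambda)\le\frac1{\pi L}\log\frac2\eta+L.$$

Thus failure first occurs at width $(\pi L)^{-1}\log(1/\eta)+O_L(1)$. The bound in (1) does not depend on how close the density is to one.

Next we consider Hermite expansions. Let $h_n$ be the Hermite functions associated with $\varphi$, taken real with positive leading coefficient. For an entire function $G$ of exponential type put
$$g_G(t)=\varphi(t)\,\mathbb E\,G(2t+iY),\tag{2.3}$$
where $Y$ is a real normal variable of mean $0$ and variance $1/\pi$. Up to normalization this is the inverse Bargmann transform. It sends $z^n$ to a nonzero multiple of $h_n$.

**Theorem 2.3 (Universal Hermite Expansions).**

*(1) Let $G(z)=\prod_j(1-z/z_j)$ be a finite or infinite product. Suppose that every line through $0$ contains a closed ray $\ell$ starting at $0$ with*
$$\sum_j\frac1{\operatorname{dist}(z_j,\ell)}\le\frac15.\tag{2.4}$$
*Then $g_G$ is universal. In particular this holds if all $\Re z_j>0$ and $\sum_j1/\Re z_j\le\frac15$.*

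*(2) For each $n$, the universal windows contain a nonempty open subset of the complex span of $h_0,\dots,h_n$.*

*(3) Let $n\ge1$. For all sufficiently small complex $\varepsilon\ne0$, the window $h_0+\varepsilon h_n$ is universal if $n$ is odd, and is not universal if $n$ is even.*

All the positive assertions follow from one criterion. Write
$$\Lambda(a,b,\tau)=\{(ja,\ j\tau+k/b):j,k\in\mathbb Z\}.$$
This lattice has density $b/a$.

**Theorem 2.4 (Envelope Criterion).** *Let $0<a<b$, $\gamma>0$ and $K\ge1$, and let $H$ satisfy*
$$\frac{\log(1+2K)}{\gamma b}<H\le\frac a2.\tag{2.5}$$
*Let $\psi\in C^1(\mathbb R)$ be real, with $\psi'(t)-\gamma t$ nondecreasing. Let $\alpha,\beta$ be real numbers with $\beta-\alpha\ge a$ and*
$$\psi(\beta+s)\ge\psi(\beta-s),\qquad\psi(\alpha-s)\ge\psi(\alpha+s)\qquad(s\ge0).\tag{2.6}$$
*Suppose that $g$ is continuous and*
$$|g|\le e^{-\psi}\ \text{ on }\mathbb R,\qquad|g|\ge K^{-1}e^{-\psi}\ \text{ on }[\alpha-H,\beta+H].\tag{2.7}$$
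*Then $\mathcal G(g,\Lambda(a,b,\tau))$ is a frame for every real $\tau$.*

In §3 we put lattices in normal form and reduce the frame property to a linear system. In §4 we prove Theorem 2.4. In §5 we construct the counterexamples. Theorems 2.1 and 2.2 are deduced in §6, and Theorem 2.3 in §7.

**Notation.** The rotation of $\mathbb R^2$ through the angle $\theta$ is $R_\theta$. The *time projection* of a subset of $\mathbb R^2$ is its image under $(x,\xi)\mapsto x$. Norms of sequences are $\ell^2$ norms.

## 3. Reduction to a linear system

Let $\mathcal F_\theta$ be the unitary operator with $\mathcal F_\theta h_n=e^{in\theta}h_n$. It belongs to the oscillator representation, fixes $\varphi$, and satisfies
$$\mathcal F_\theta U(z)\mathcal F_\theta^{-1}=c(\theta,z)U(R_\theta z)$$
with $c$ continuous and unimodular; see [7, Chapter 4]. This has two consequences. The system $\mathcal G(g,\Lambda)$ is a frame if and only if $\mathcal G(\mathcal F_\theta g,R_\theta\Lambda)$ is a frame. Also
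$$\mathcal F_\theta g_\mu=g_\nu,\quad\text{where $|\nu|$ is the image of $|\mu|$ under }R_\theta.\tag{3.1}$$

**Lemma 3.1.** *Let $D(\Lambda)>1$, and let $R_\theta$ take a shortest nonzero vector of $\Lambda$ to the vertical axis. Then $R_\theta\Lambda=R_{\theta+\pi}\Lambda=\Lambda(a,b,\tau)$, where $a=w(\Lambda)$ and*
$$0<a<b,\qquad ab\ge\sqrt3/2.\tag{3.2}$$

**Proof.** Let the shortest length be $1/b$. Complete $(0,1/b)$ to a basis of $R_\theta\Lambda$ by a vector $(a,\tau)$ with $a>0$ and $|\tau|\le1/(2b)$. The covolume is $a/b$, so $a=w(\Lambda)$ and $a<b$. Minimality gives $a^2+\tau^2\ge b^{-2}$, whence $ab\ge\sqrt3/2$. Finally, $-\Lambda=\Lambda$. ∎

We consider the system
$$\sum_{k\in\mathbb Z}c_k\,g(x+ja-kb)=0\qquad(j\in\mathbb Z).\tag{3.3}$$

**Lemma 3.2.** *Let $g$ be continuous, with $g(t)=O(e^{-|t|})$.*

*(1) If $\mathcal G(g,\Lambda(a,b,0))$ is not a frame, then for some real $x$ the system (3.3) has a solution with $c_0=1$ and $c_k=O(1+|k|)$.*

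*(2) If the constant sequence $c_k=1$ solves (3.3) for some $x$, then $\mathcal G(g,\Lambda(a,b,0))$ is not a frame.*

**Proof.** Write $(M_xc)_j$ for the left side of (3.3). By Schur's test the operators $M_x$ are uniformly bounded on $\ell^2$. Apply Parseval's identity to the $b$-periodization of $f(t)\overline{g(t+ja)}$ and sum over $j$. For any interval $I$ of length $b$ this gives
$$\sum_{\lambda}|\langle f,U(\lambda)g\rangle|^2=b\int_I\|M_xc(x)\|^2dx,\qquad\|f\|_2^2=\int_I\|c(x)\|^2dx,\tag{3.4}$$
where $c(x)_k=\overline{f(x-kb)}$. In particular the upper frame bound holds.

(1) By (3.4), for each $\epsilon>0$ there are $x$ and $c$ with $\|c\|=1$ and $\|M_xc\|\le\epsilon$. Put $\omega(t)=(1+t^2)^{-1}$ and
$$E_l=\sum_k|c_k|^2\omega(k-l)+\epsilon^{-2}\sum_j|(M_xc)_j|^2\,\omega(x+ja-lb).$$
Then $\sum_lE_l\le C$, with $C$ depending only on $b$. Hence some $l$ has $c_l\ne0$ and $E_l\le C|c_l|^2$. Set $c'_k=c_{k+l}/c_l$, and choose $x'\in[0,a]$ congruent to $x-lb$ modulo $a$. Then
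$$c'_0=1,\qquad|c'_k|^2\le C(1+k^2),\qquad|(M_{x'}c')_j|^2\le C\epsilon^2\big(1+(x'+ja)^2\big).$$
Let $\epsilon\to0$ along a sequence on which $x'$ and every $c'_k$ converge. By dominated convergence the limit solves (3.3).

(2) Let $c^N$ be the indicator sequence of $|k|\le N$. Since the full sum in (3.3) vanishes, $|(M_xc^N)_j|$ is at most the sum of $|g(x+ja-kb)|$ over $|k|\le N$, and also at most the same sum over $|k|>N$. Therefore
$$(M_xc^N)_j=O\big(e^{-|\,|x+ja|-Nb\,|}\big).$$
Thus $\|M_xc^N\|=O(1)$, while $\|c^N\|^2=2N+1$. For fixed $N$, the norm $\|M_yc^N\|$ is continuous in $y$. In (3.4), center $I$ at $x$ and choose $f$ so that $c(y)=c^N$ for $y$ close to $x$, and $c(y)=0$ elsewhere in $I$. Letting $N\to\infty$ shows that there is no positive lower frame bound. ∎

## 4. The envelope criterion

The following averaging lemma supplies the drift.

**Lemma 4.1.** *Let $0<a<b$ and $\delta>0$. Suppose that $\psi'(t)-\gamma t$ is nondecreasing, with $\gamma>0$, and that $\psi(\beta+s)\ge\psi(\beta-s)$ for $s\ge0$. If $t_n\ge\beta+\delta$ and $t_n\equiv t_0-na\pmod b$ for all $n\ge0$, then*
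$$\liminf_{N\to\infty}\frac1N\sum_{n<N}\big(\psi(t_n)-\psi(t_n-a)\big)\ge\gamma a\delta.$$

**Proof.** Put $\Delta(s)=\psi(\beta+s)-\psi(\beta+s-a)$. Then $\Delta'\ge\gamma a$. The reflection inequality, used at $s$ and at $a-s$, gives
$$\Delta(s)+\Delta(a-s)\ge0\qquad(0\le s\le a).\tag{4.1}$$
In particular $\Delta(s)\ge0$ for $s\ge a/2$.

Let $r_n\in[0,b)$ be the residue of $t_n-\beta-\delta$ modulo $b$. Then $t_n-\beta\ge r_n+\delta$, so the $n$th summand is at least $\Delta(r_n)+\gamma a\delta$. It remains to show that $\Delta(r_n)$ has nonnegative mean.

If $a/b$ is irrational, the $r_n$ are equidistributed. The mean is then $b^{-1}\int_0^b\Delta$, which is nonnegative by (4.1).

If $a/b=q/p$ in lowest terms, the $r_n$ run periodically through the numbers $r+ib/p$, $0\le i<p$, for some $0\le r<b/p$. The mean is therefore at least $p^{-1}\sum_{i<p}\Delta(ib/p)$. Since $q\le p-1$, all the indices $0\le i\le q$ occur. Pairing $i$ with $q-i$ in (4.1) shows that their total contribution is nonnegative. The remaining terms are nonnegative too. ∎

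**Proof of Theorem 2.4.** Multiplication by $e^{-\pi i\tau t^2/a}$ is unitary. Up to unimodular constants it carries $\mathcal G(g,\Lambda(a,b,\tau))$ to $\mathcal G(e^{-\pi i\tau t^2/a}g,\Lambda(a,b,0))$. Since (2.7) involves only $|g|$, we may assume $\tau=0$.

The function $\psi$ grows at least quadratically, so Lemma 3.2 applies. Suppose that the system is not a frame, and take $x$ and $c$ from part (1) of that lemma. Choose $h$ with
$$\frac{\log(1+2K)}{\gamma b}<h<H,$$
and put $\delta=H-h$, $\ x_j=x+ja$ and $J=[\alpha-H,\beta+H]$.

For those $k$ with $c_k\ne0$, define
$$T_k(y)=\log|c_k|-\psi(y-kb),\qquad m(y)=\max_kT_k(y).$$
On each bounded interval only finitely many indices attain the maximum. Since $c_k=O(1+|k|)$,
$$m(y)\le\log(2+|y|)+O(1).\tag{4.2}$$
Let $k(y)$ be the largest index attaining the maximum at $y$. For $k'>k$ we have
$$(T_{k'}-T_k)'(y)=\psi'(y-kb)-\psi'(y-k'b)\ge\gamma b(k'-k).\tag{4.3}$$
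Hence $k(y)$ is a nondecreasing step function, and
$$m(y_2)-m(y_1)=-\int_{y_1}^{y_2}\psi'\big(y-k(y)b\big)\,dy.\tag{4.4}$$

We record the position of the largest term just before and just after each sample point:
$$v_j^-=x_j-k(x_j-h)b,\qquad v_j^+=x_j-k(x_j+h)b.$$
Both are congruent to $x_j$ modulo $b$. Since $k(y)$ is nondecreasing and $2h\le a$,
$$v_j^+\le v_j^-,\qquad v_{j+1}^-\le v_j^++a.\tag{4.5}$$

We claim that
$$v_j^-\in J\quad\Longrightarrow\quad v_j^+\le v_j^--b.\tag{4.6}$$
Otherwise $v_j^-\in J$ and $k(x_j-h)=k(x_j+h)=k$, say. Apply (4.3) on $[x_j,x_j+h]$ for larger indices, and on $[x_j-h,x_j]$ for smaller ones. This gives $T_{k+l}(x_j)\le T_k(x_j)-\gamma bh|l|$. By (2.7) and the choice of $h$,
$$\sum_{l\ne0}|c_{k+l}\,g(x_j-(k+l)b)|\le\frac{2e^{T_k(x_j)}}{e^{\gamma bh}-1}<\frac{e^{T_k(x_j)}}K\le|c_k\,g(x_j-kb)|.$$
This contradicts (3.3), and proves (4.6).

*Case I: $v_j^->\beta+H$ for every $j$.*

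For $y\le x_j-h$ we have $y-k(y)b\ge y-x_j+v_j^-$. Since $\psi'$ is increasing, (4.4) gives
$$m(x_{j-1}-h)-m(x_j-h)\ge\psi(v_j^--h)-\psi(v_j^--h-a).$$
The numbers $t_n=v_{-n}^--h$ satisfy the hypotheses of Lemma 4.1. Summing over $j=0,-1,\dots,1-N$ gives
$$\liminf_{N\to\infty}\frac{m(x_{-N}-h)}N\ge\gamma a\delta>0,$$
contrary to (4.2).

*Case II: $v_j^-\le\beta+H$ for some $j$.*

By (4.5) and (4.6), the sequence $v_j^-$ decreases by at least $b-a$ at each step for as long as it stays in $J$. Hence $v_{j_0}^+\le v_{j_0}^-<\alpha-H$ for some $j_0$. We claim that
$$v_j^+<\alpha-H\qquad(j\ge j_0).\tag{4.7}$$
If this holds for $j$, then $v_{j+1}^-<\alpha-H+a\le\beta+H$. Either $v_{j+1}^-<\alpha-H$, and we use (4.5), or $v_{j+1}^-\in J$, and (4.6) gives $v_{j+1}^+<\alpha-H+a-b$. This proves (4.7) by induction.

For $y\ge x_j+h$ we have $y-k(y)b\le y-x_j+v_j^+$. Therefore
$$m(x_{j+1}+h)-m(x_j+h)\ge\psi(v_j^++h)-\psi(v_j^++h+a).$$
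Apply Lemma 4.1 to the function $\psi(-t)$, with $-\alpha$ in place of $\beta$ and $t_n=-v_{j_0+n}^+-h$. Its hypotheses follow from (2.6) and (4.7). We obtain
$$\liminf_{N\to\infty}\frac{m(x_{j_0+N}+h)}N\ge\gamma a\delta>0,$$
again contrary to (4.2). ∎

We will use the criterion in the following form. The bound on $ab$ in (3.2) lets one set of constants serve for every lattice.

**Proposition 4.2.** *Let $a,b$ satisfy (3.2), and let $g=Q\varphi$ be continuous. Let $\chi\in C^1(\mathbb R)$ be real, with $|\chi'|\le2\pi\rho$ and with $\chi'$ Lipschitz of constant at most $1$. Suppose that*
$$|Q|\le e^\chi\ \text{ on }\mathbb R,\qquad|Q|\ge\tfrac13e^\chi\ \text{ on }I,$$
*where $I$ is a closed interval, possibly unbounded, that contains $[-\rho-\frac12,\rho+\frac12]$ and has length at least $a+1$. Then $\mathcal G(g,\Lambda(a,b,\tau))$ is a frame for every $\tau$.*

**Proof.** We may assume $I=[\alpha-\frac12,\beta+\frac12]$, with $\alpha\le-\rho$, $\ \beta\ge\rho$ and $\beta-\alpha\ge a$. In Theorem 2.4 take
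$$\psi(t)=\pi t^2-\chi(t),\qquad\gamma=5<2\pi-1,\qquad K=3,\qquad H=\frac2{5b}.$$
Condition (2.5) holds because $\log7<2$ and $ab>\frac45$. Also $b^2>ab>\frac45$, so $H<\frac12$ and (2.7) holds. Finally,
$$\psi(\beta+s)-\psi(\beta-s)\ge4\pi(\beta-\rho)s\ge0,$$
and the inequality at $\alpha$ follows in the same way. ∎

## 5. Obstructions at density two

Write $P_af(y)=\sum_kf(y+2ka)$. By Lemma 3.2(2), a continuous window $g$ with $g(t)=O(e^{-|t|})$ fails on the density $2$ lattice $\Lambda_a=a\mathbb Z\times(2a)^{-1}\mathbb Z$ if
$$P_ag(y_1)=P_ag(y_2)=0\quad\text{for some }y_1,y_2\text{ with }|y_1-y_2|=a.\tag{5.1}$$

**Lemma 5.1.** *Suppose that the time projection of $S$ is unbounded, or contains both a positive and a negative number. Then for each $\eta>0$ there are a measure $\mu$ carried by two points of $S$, with $\|\mu\|<\eta$, and an $a>0$, such that $\mathcal G(g_\mu,\Lambda_a)$ is not a frame.*

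**Proof.** For points $z_i=(s_i,\xi_i)\in S$, $i=1,2$, put $f_i=U(z_i)\varphi$. We shall find a sequence of choices of $z_i$, $y_i$ and $a=|y_1-y_2|$ along which
$$\frac{P_a\varphi(y_i)}{P_af_i(y_i)}\to0,\qquad\frac{P_af_{3-i}(y_i)}{P_af_i(y_i)}\to0\qquad(i=1,2).\tag{5.2}$$
For $g=\varphi+\epsilon_1f_1+\epsilon_2f_2$, the conditions (5.1) are two linear equations in $\epsilon_1,\epsilon_2$. Divide the $i$th equation by $P_af_i(y_i)$. By (5.2), the matrix then tends to the identity and the right side tends to zero. So there are solutions tending to zero, as required.

Suppose first that we can fix $s_1>0>s_2$. Take $y_1=a/2$ and $y_2=-a/2$, and let $a\to\infty$. Each periodization in (5.2) is asymptotic to its term with $k=0$. The limits follow from
$$\frac{\varphi(\pm a/2-s)}{\varphi(\pm a/2-s')}=e^{\pm\pi a(s-s')+O(1)}$$
and the inequalities $s_2<0<s_1$.

If the projection is unbounded, we may assume by the symmetry $z\mapsto-z$ that it is unbounded above. Let $s_1\to\infty$ and $s_2\ge3s_1$. Take $y_i=s_i$ and $a=s_2-s_1\ge2s_1$. Then $|P_af_i(y_i)|\to1$. Each of $s_1$, $s_2$ and $s_2-s_1$ is at distance at least $s_1$ from $2a\mathbb Z$, so all the numerators in (5.2) tend to zero. ∎

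**Lemma 5.2.** *Let $g$ be real, even and continuous, with $g(t)=O(e^{-|t|})$. Suppose that $P_1g(\frac12)>0$ and that $g(t)<0$ for $|t|>t_0$. Then $g$ fails on a lattice of density $2$ and width less than $2t_0$.*

**Proof.** The function $a\mapsto P_ag(a/2)$ is continuous. It is positive at $a=1$ and negative for $a\ge2t_0$. Hence it vanishes at some $a\in(1,2t_0)$. By evenness $P_ag(-a/2)=0$ as well, so (5.1) holds. Since $a>1$, we have $w(\Lambda_a)=a$. ∎

## 6. Perturbations of the Gaussian

**Lemma 6.1.** *Let $a,b$ satisfy (3.2). Let $L>0$ and $R\ge L+\frac12$, and suppose that*
$$\|\mu\|\le\tfrac12e^{-2\pi LR-2\pi^2L^2}.\tag{6.1}$$
*Then $\mathcal G(g_\mu,\Lambda(a,b,\tau))$ is a frame in each of the following cases.*

*(i) The support of $\mu$ has time projection in $[0,L]$.*

*(ii) The support of $\mu$ has time projection in $[-L,L]$, and $a+1\le2R$.*

**Proof.** Put $Q=g_\mu/\varphi$. Let $d(t)=\max(t,0)$ in case (i), and $d(t)=|t|$ in case (ii). Since $\varphi(t-s)/\varphi(t)\le e^{2\pi ts}$, we have
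$$|Q(t)-1|\le\|\mu\|e^{2\pi Ld(t)}\le\tfrac12e^{2\pi L(d(t)-R)-2\pi^2L^2}.\tag{6.2}$$
Define
$$V(u)=\begin{cases}0,&u\le0,\\ u^2/2,&0\le u\le2\pi L,\\ 2\pi Lu-2\pi^2L^2,&u\ge2\pi L,\end{cases}\qquad\chi(t)=\log\tfrac32+V\big(d(t)-R\big).$$
Then $\chi\in C^1$, $\ |\chi'|\le2\pi L$, and $\chi'$ is Lipschitz with constant $1$. Because $V(u)\ge\max(0,\,2\pi Lu-2\pi^2L^2)$, estimate (6.2) gives $|Q|\le e^\chi$ everywhere. Where $d(t)\le R$ it gives $|Q|\ge\frac12=\frac13e^\chi$.

Now apply Proposition 4.2 with $\rho=L$. Take $I=(-\infty,R]$ in case (i), and $I=[-R,R]$ in case (ii). ∎

Since $2\pi+2\pi^2<27$ and $\pi<4$, the inequality $\|\mu\|\le\eta(L)$ implies (6.1) with $R=L+\frac12$.

**Proof of Theorem 2.1.** Suppose that $S$ lies in a segment with an endpoint at the origin, and in the disc $|z|\le L$. We may assume $L>0$. Let $\mu$ be concentrated on $S$, with $\|\mu\|\le\eta(L)$. Given $\Lambda$ with $D(\Lambda)>1$, choose $\theta$ as in Lemma 3.1. One of $R_\theta S$ and $R_{\theta+\pi}S$ has time projection in $[0,L]$. By (3.1) and Lemma 6.1(i), $\mathcal G(g_\mu,\Lambda)$ is a frame.

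A rectangular lattice has a shortest vector on a coordinate axis, so for such a lattice $\theta$ can be taken to be a multiple of $\pi/2$. The same argument then applies whenever $S$ lies in a closed quadrant and in $|z|\le L$. This proves sufficiency in (1) and (2), with the value (2.2).

Conversely, suppose that $S$ is contained in no segment with an endpoint at the origin. Then either $S$ is unbounded, or it contains two nonzero points that are not on a common ray from the origin. In the second case some linear functional has opposite signs at these points. In both cases Lemma 5.1 applies to some rotation of $S$. Rotating back by (3.1) gives the required counterexamples.

If $S$ is not a bounded subset of a closed quadrant, then one of its two coordinate projections is unbounded or takes both signs. Lemma 5.1 therefore applies to $S$ or to $R_{\pi/2}S$, and the resulting lattice is rectangular. ∎

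**Proof of Theorem 2.2.** (1) Define $R$ by $\eta=\frac12e^{-2\pi LR-2\pi^2L^2}$. Then $R\ge L+\frac12$, and the hypothesis on the width says that $w(\Lambda)+1\le2R$. The disc is invariant under rotations. The result follows from Lemma 3.1, (3.1) and Lemma 6.1(ii).

(2) Let $\mu$ have mass $-\eta/2$ at each of the points $(\pm L,0)$. Then
$$g_\mu(t)=\varphi(t)\big(1-\eta e^{-\pi L^2}\cosh2\pi Lt\big).$$
This function is real and even, and it is negative for $|t|>t_0$, where
$$2t_0=\frac1{\pi L}\log\frac2\eta+L.$$
Since $\varphi$ is unimodal, $P_1\varphi\le\max\varphi+\frac12\int\varphi=\frac32$. Hence $P_1g_\mu(\frac12)\ge e^{-\pi/4}-\frac32\eta>0$. Now apply Lemma 5.2. ∎

## 7. Universal Hermite expansions

Formula (2.3) sends $e^{\pi wz}$ to $e^{-\pi t^2+2\pi tw-\pi w^2/2}$, which is the generating function of the Hermite functions. Comparing powers of $w$ confirms that $z^n$ is sent to a nonzero multiple of $h_n$. If $G$ has exponential type, its Taylor polynomials are dominated by a single function $Ce^{c|z|}$. So the corresponding Hermite series converges to $g_G$ in $L^2$, and
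$$\mathcal F_\theta g_G=g_{G(e^{i\theta}\,\cdot)}.\tag{7.1}$$

**Proof of Theorem 2.3.** (1) By (2.4) we have $\sum_j|z_j|^{-1}\le\frac15$, so $G$ has exponential type. The hypothesis is invariant under rotations. By Lemma 3.1 and (7.1), we may assume that the lattice is $\Lambda(a,b,\tau)$ with (3.2). Replacing $\theta$ by $\theta+\pi$ if necessary, we may also assume that (2.4) holds for $\ell=(-\infty,0]$.

For $x\le0$ and $u\in\mathbb C$ we then have
$$\left|\frac{G(x+u)}{G(x)}-1\right|=\left|\prod_j\Big(1+\frac u{x-z_j}\Big)-1\right|\le e^{|u|/5}-1.\tag{7.2}$$
Completing the square in the normal density gives
$$\mathbb E\,e^{|Y|/5}\le e^{1/(50\pi)}\Big(1+\frac{\sqrt2}{5\pi}\Big)<1.1.$$
Put $Q=g_G/\varphi$, and define
$$\chi_0(t)=\log|G(2t)|\quad(t\le0),\qquad\chi_0(t)=2t/5\quad(t\ge0).$$
By (2.4), $\chi_0$ is Lipschitz with constant $\frac25$.

For $t\le0$, take $x=2t$ and $u=iY$ in (7.2). This gives $0.9\le|Q|e^{-\chi_0}\le1.1$. For $t\ge0$, take $x=0$ and $u=2t+iY$. This gives $|Q(t)-1|\le1.1e^{2t/5}-1$. Since $2e^{-0.24}-1.1>0.47$, we conclude that
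$$|Q|\le1.1\,e^{\chi_0}\ \text{ on }\mathbb R,\qquad|Q|\ge0.47\,e^{\chi_0}\ \text{ on }(-\infty,0.6].\tag{7.3}$$

Now set
$$\chi(t)=\log1.1+0.1+\int_{-1/2}^{1/2}\chi_0(t+s)\,ds.$$
The integral differs from $\chi_0(t)$ by at most $0.1$, so
$$1.1\,e^{\chi_0}\le e^\chi\le1.35\,e^{\chi_0}.$$
By (7.3), $|Q|\le e^\chi$ on $\mathbb R$, and $|Q|\ge\frac13e^\chi$ on $(-\infty,0.6]$. The derivative $\chi'(t)=\chi_0(t+\frac12)-\chi_0(t-\frac12)$ has modulus at most $\frac25$ and Lipschitz constant at most $\frac45$. Proposition 4.2, with $\rho=0.1$, gives the frame property.

For the last assertion of (1), note that every line through $0$ contains a ray $\ell$ from $0$ in the half-plane $\Re z\le0$. For this ray $\operatorname{dist}(z_j,\ell)\ge\Re z_j$.

(2) The polynomials of degree exactly $n$ whose zeros all satisfy $\Re z>5n$ form a nonempty open subset of the polynomials of degree at most $n$. Up to a nonzero constant factor, each of them is covered by (1).

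(3) Let $n$ be odd. The window $h_0+\varepsilon h_n$ is a multiple of $g_G$ with $G(z)=1+c\varepsilon z^n$, where $c\ne0$ depends only on $n$. The zeros are equally spaced on a circle whose radius $r$ tends to infinity as $\varepsilon\to0$. Since $n$ is odd, the angle between any zero and the negative of any zero is at least $\pi/n$. On each line through $0$, one of the two rays therefore makes an angle of at least $\pi/(2n)$ with every zero. For that ray the sum in (2.4) is at most $n/(r\sin\frac\pi{2n})$. So (1) applies for small $\varepsilon$.

Let $n$ be even. After applying a suitable $\mathcal F_\theta$, we may assume $\varepsilon<0$. Then $g=h_0+\varepsilon h_n$ is real and even, and it is negative for large $|t|$. For small $|\varepsilon|$ we also have $P_1g(\frac12)>0$. By Lemma 5.2, $g$ is not universal. ∎

**Remarks.** (1) The universal windows obtained here are Schwartz functions. For each of them, therefore, $\mathcal G(g,\Lambda)$ is a frame if and only if $D(\Lambda)>1$.

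(2) The proofs do not use the theorem of Lyubarskii, Seip and Wallstén. Taking $Q=1$ in Proposition 4.2 recovers its sufficiency part for lattices.

(3) We have not classified all universal windows, and the constants in (2.2) and (2.4) have not been optimized.
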